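# Absence of Spontaneous Spin Polarization in a Single-Mode Point Contact

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a one-dimensional constriction joined to two infinite non-interacting leads has no spontaneous spin polarization. Every ground state is invariant under spin rotations, for any length and shape of the constriction and any spin-independent density interaction within it, however strong. The local magnetization therefore vanishes as the field and temperature go to zero in any order, and the local susceptibility has no Curie term. This excludes even a single frozen spin, which the Lieb–Mattis theorem allows. At any temperature, $N$ spins in the constriction are fully aligned with probability at most $(N+1)/2^N$. Within this standard model, the "0.7 structure" cannot come from an equilibrium polarization at zero field.

---

When a split gate narrows an electron gas to its last one-dimensional (1D) subband, the conductance passes through a shoulder near $0.7(2e^2/h)$. Thomas *et al.* [1] found that an in-plane field turns this shoulder continuously into the spin-split plateau at $e^2/h$. They suggested that the channel may already be polarized in zero field, and the suggestion has been debated ever since [2].

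Calculations have pointed both ways. Spin-density-functional and Hartree–Fock theories give either a polarized constriction [3] or a localized moment, which is often expected to be Kondo screened [4,5]. Truncated renormalization-group calculations at moderate coupling find slow spin fluctuations but no static moment [6,7], and density-matrix calculations treat finite chains [7,8]. Some phenomenological models assume a polarized region [9], while the spin-incoherent mechanism needs none [10].

Lieb and Mattis [11] proved that a finite 1D system has a ground state of minimal total spin. Aizenman and Lieb [12] bounded its total magnetization by the paramagnetic value. Both results concern the whole system. They allow a moment to sit in the constriction, compensated by a spin that recedes into the leads as these grow. For a single impurity, screening is known from the renormalization group and the Bethe ansatz [13,14]. To apply this to a contact, however, one must assume that the contact reduces to one antiferromagnetically coupled spin. In other geometries, three sites already suffice to give a ferromagnetic coupling and an unscreened moment [15].

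Here we establish two results for single-mode contacts, with no such assumption. First, no moment of any size survives at zero temperature when the leads are infinite. Second, at any temperature the spins in the contact are no more likely to be fully aligned than independent spins. The first is our main result. The second is a local form of the bound in Ref. [12].

The contact occupies the sites $|x|\le\ell$ of an infinite chain, with

$$
H=-\sum_{x,\sigma}t_x\left(c^\dagger_{x\sigma}c_{x+1,\sigma}+\text{h.c.}\right)-\mu\sum_x n_x+W(n_{-\ell},\dots,n_\ell). \tag{1}
$$

Here $n_x=n_{x\uparrow}+n_{x\downarrow}$ and $\hbar=k_B=1$. All $t_x$ are positive, $t_x=1$ on every bond touching a lead site, and $|\mu|<2$. The real function $W$ is arbitrary, so it can contain the gate potential, disorder, and on-site and Coulomb interactions. The models of Refs. [6,7] are of this form.

A *ground state* is a state $\omega$ of the infinite chain whose energy cannot be lowered locally: $\omega(B^\dagger[H,B])\ge0$ for all local $B$. In its Hilbert-space (GNS) representation, $\omega$ is given by a vector $\Omega$, with $H\ge0$ and $H\Omega=0$ [16]. We write $P$ for the projector on $\ker H$ and $P_E$ for the spectral projector on $[0,E]$. Every unit vector in $\ker H$ defines a ground state.

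**Theorem.** *Every ground state of Eq. (1) is invariant under global spin rotations.*

The proof sets two facts against each other. Free leads force any residual moment to be quantized, and force the spin that it induces in a lead to oscillate in sign. The 1D geometry forces that induced spin to have a single sign. We use the loop representation of Ref. [12] and the geometric view of such loops in Ref. [17]. The idea that order in imaginary time requires a moment of a minimum size goes back to Refs. [13,18].

We begin by constructing the residual moment. Fix a smooth even function $f$ that equals 1 on $[-1,1]$, vanishes outside $[-2,2]$, and is non-increasing on the positive axis. Set

$$Q^a_R=\sum_x f(x/R)S^a_x,$$

where $\mathbf S_x$ is the spin on site $x$ and $R$ runs through the powers of 2 above $4(\ell+1)$. Constants $C$ and error terms may depend on $H$ and $f$, but never on the ground state. The notation $O(r^{-\infty})$ means decay faster than any power. We claim that

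$$
\left\|P_E\,(Q^a_{2r}-Q^a_r)\,P\right\|\le C\,(rE+1/r). \tag{2}
$$

The difference $Q^a_{2r}-Q^a_r$ is supported on $r\le|x|\le4r$, and it suffices to treat its part in the right lead. Let $\varepsilon(k)=-2\cos k-\mu$, with $\varepsilon(k_F)=0$ and $0<k_F<\pi$. Functions of $k$ act on one-particle wave functions $\varphi$ on $\mathbb Z$ as Fourier multipliers. Put

$$c^\dagger_\sigma(\varphi)=\sum_{x>\ell}\varphi(x)c^\dagger_{x\sigma},\qquad \varphi_s=e^{-is\varepsilon}\varphi,\qquad \mathcal U_s(B)=e^{isH}Be^{-isH}.$$

The commutator $[H,c^\dagger(\varphi)]$ equals $c^\dagger(\varepsilon\varphi)$ apart from two boundary terms, so

$$
\Big\|\frac{d}{ds}\,\mathcal U_s\big(c^\dagger(\varphi_s)\big)\Big\|\le|\varphi_s(\ell)|+|\varphi_s(\ell+1)|. \tag{3}
$$

Take $\varphi=\chi\delta_x$, with $\chi(k)$ smooth and $x\ge r$. Repeated integration by parts in $k$ shows that the right side of Eq. (3) is $O(r^{-\infty})$ for $|s|\le r/8$. If $\pm\varepsilon'>0$ on the support of $\chi$, it is $O((r+|s|)^{-\infty})$ for all $\pm s\ge0$.

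Suppose first that $\varepsilon\ge\delta>0$ on the support of $\chi$. Choose a Schwartz function $j$ such that $\int j(s)e^{-isE}ds$ equals 1 on $[\delta,4]$ and 0 for $E\le0$. Then $\varphi=\int j(s)\varphi_s\,ds$, and Eq. (3) gives

$$c(\varphi)=\int \overline{j(s)}\;\mathcal U_{-s}(c(\varphi))\,ds+O(r^{-\infty}).$$

The integral strictly lowers the energy, so $\|c(\varphi)P\|=O(r^{-\infty})$. In the same way, $\|c^\dagger(\varphi)P\|=O(r^{-\infty})$ if $\varepsilon\le-\delta$ on the support of $\chi$.

Near the Fermi points we use asymptotic fields. Fix $\delta<(2-|\mu|)/5$, so that $|\varepsilon|\le4\delta$ defines two intervals $I_\pm$ around $\pm k_F$ on which $\pm\varepsilon'>0$. For smooth packets with momenta in $I_\pm$, Eq. (3) shows that

$$b^\dagger_\pm(\varphi)=\lim_{s\to\pm\infty}\mathcal U_s\big(c^\dagger(\varphi_s)\big)$$

exists in norm. For $\varphi=\chi\delta_x$ it differs from $c^\dagger(\varphi)$ by $O(r^{-\infty})$. The packet ends up entirely in the lead, so each family $b_\pm$ obeys the canonical anticommutation relations and extends to $L^2(I_\pm)$. It also evolves freely. Since $H\ge0$, it follows that $b_\pm(\varphi)P=0$ for $\varphi$ of positive energy, and $b^\dagger_\pm(\varphi)P=0$ for $\varphi$ of negative energy.

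Now let $g$ be multiplication by $f(x/2r)-f(x/r)$ on $x>0$. The operator to be estimated is the second quantization of $g\,\sigma^a/2$. Let $\chi_>$ be a smooth function of $\varepsilon$, equal to 0 for $\varepsilon\le\delta$ and to 1 for $\varepsilon\ge2\delta$. With $\chi_<(\varepsilon)=\chi_>(-\varepsilon)$, write

$$
g=g\chi_>+\chi_<\,g\,(1-\chi_>)+(1-\chi_<)\,g\,(1-\chi_>). \tag{4}
$$

Each term gives a sum of $O(r)$ bilinears, one for each site in the support of $g$. Acting on $P$, the first term is $O(r^{-\infty})$. So is the second, after its creation operator is moved to the right, because the anticommutator is proportional to $\operatorname{tr}\sigma^a=0$.

For the third term, note that the momentum-space kernel of $g$ and all its derivatives are $O(r^{-\infty})$ at any fixed distance from the diagonal. Up to an error of trace norm $O(r^{-\infty})$, this term is therefore $\sum_\pm v_\pm g\,w_\pm$, with $v_\pm(k)$ and $w_\pm(k)$ smooth and supported in $I_\pm$. We may now replace $c$ by $b_\pm$. Acting on $P$, each bilinear creates one particle and one hole. It contributes to $P_E$ only if both lie within $E$ of the Fermi level, and those parts of $v_\pm\delta_x$ and $w_\pm\delta_x$ have norms at most $C\sqrt E$. Summing over $x$ proves Eq. (2).

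Setting $E=0$ in Eq. (2) shows that $PQ^a_RP$ converges in norm to an operator $M^a$, the *residual moment*. Setting $E=1/R$ and summing over $r<R$ gives $\|P_{1/R}Q^a_RP\|\le C$. Higher energies are controlled by the $f$-sum rule. For a unit vector $\Psi\in\ker H$,

$$\|H^{1/2}Q^a_R\Psi\|^2=\tfrac12\langle\Psi,[Q^a_R,[H,Q^a_R]]\Psi\rangle\le C/R,$$

since the double commutator consists of $O(R)$ hopping terms of size $O(R^{-2})$. Altogether,

$$
\|PQ^a_RP-M^a\|\le C/R,\qquad \|Q^a_RP\|\le C_0, \tag{5}
$$

with a constant $C_0\ge1$.

The sum rule also shows that the part of $Q^a_R\Psi$ above any fixed positive energy tends to zero. With Eq. (5), this gives $Q^a_R\Psi\to M^a\Psi$ weakly. For local $B$ and large $R$, the commutator $[Q^a_R,B]$ equals the commutator $[S^a,B]$ with the total spin. Hence

$$
[M^a,PBP]=P[S^a,B]P. \tag{6}
$$

Taking $B=Q^b_R$ and letting $R\to\infty$ shows that the $M^a$ obey the angular-momentum algebra. Thus $\ker H$ splits into multiplets of bounded spin $s$, and $2M^z$ has integer spectrum. By Eq. (6), the theorem will follow if $\mathbf M=0$.

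We shall need to know that the parity $Z=P\cos(2\pi M^z)=(-1)^{2s}P$ can be read from the motion of the charges alone. Let $\mathcal M$ be the von Neumann algebra generated by the $n_x$ and the $e^{-\tau H}$. It contains $P$ and $[H,n_x]$. Write $E_{xy}=\sum_\sigma c^\dagger_{x\sigma}c_{y\sigma}$. Then

$$[n_x,[n_{x+1},H]]=t_x(E_{x,x+1}+E_{x+1,x}),$$

and further commutators put every $E_{xy}$ in $\mathcal M$. The identities

$$E_{xy}E_{yx}=n_x-\tfrac12n_xn_y-2\,\mathbf S_x\!\cdot\mathbf S_y\quad(x\ne y),\qquad \mathbf S_x^2=\tfrac34n_x(2-n_x)$$

do the same for every $\mathbf S_x\!\cdot\mathbf S_y$. The Casimir operator $\mathbf M^2$ is the weak limit of $P\,\mathbf Q_R\!\cdot\mathbf Q_{R'}P$, as $R\to\infty$ and then $R'\to\infty$. Therefore $\mathbf M^2$ and $Z$ belong to $\mathcal M$.

We next find the form of the spin density in a lead. For $\Psi,\Psi'\in\ker H$, sites $x,y\ge\ell$, and $z=iu$ with real $u\neq0$, let

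$$G^\sigma_{xy}=\big\langle\Psi',\big[c_{x\sigma}(z-H)^{-1}c^\dagger_{y\sigma}+c^\dagger_{y\sigma}(z+H)^{-1}c_{x\sigma}\big]\Psi\big\rangle .$$

The source term in the equation of motion cancels in $\delta G=G^\uparrow-G^\downarrow$. This leaves $(z+\mu)\delta G_{xy}+\delta G_{x+1,y}+\delta G_{x-1,y}=0$ for $x>\ell$, and likewise in $y$. Since $\delta G_{xy}$ is bounded in $x$ and $y$,

$$
\delta G_{xy}=\lambda^{x+y-2\ell}\,\delta G_{\ell\ell},\qquad \lambda+\lambda^{-1}=-(iu+\mu),\quad|\lambda|<1. \tag{7}
$$

As a matrix, $\delta G$ has norm at most $4\|\Psi\|\|\Psi'\|/|u|$, and by Eq. (7) this norm equals $|\delta G_{\ell\ell}|/(1-|\lambda|^2)$. As $u\to0^\pm$ we have $\lambda\to e^{\pm ik_F}$ and $1-|\lambda|^2=O(|u|)$, so $\delta G_{\ell\ell}$ stays bounded. At large $|u|$, both $\lambda$ and $\delta G_{\ell\ell}$ are $O(1/|u|)$.

There is no pole at $z=0$, because $Pc_{x\sigma}P=0$ for $x\ge\ell$. Indeed, $\langle\Psi',c_{x\sigma}\Psi\rangle$ is square summable and solves the recurrence at $z=0$, whose nonzero solutions do not decay. Integration over $u$ therefore gives $\langle\Psi',S^z_x\Psi\rangle=(4\pi)^{-1}\int\delta G_{xx}\,du$ for $x>\ell$. The spin beyond a site $x\ge\ell$ is

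$$
F_+(x)\equiv\lim_{R\to\infty}\sum_{y>x}f(y/R)\langle\Psi',S^z_y\Psi\rangle=\frac1{4\pi}\int du\,\delta G_{\ell\ell}\,\frac{\lambda^{2(x+1-\ell)}}{1-\lambda^2}. \tag{8}
$$

Summation by parts justifies the limit, since $|1-\lambda^2|$ is bounded below. In particular $F_+(x)\to0$ as $x\to\infty$. We define $F_-$ in the same way for the left lead.

Equation (8) describes a pure Friedel oscillation, and such an oscillation cannot keep one sign:

$$
F_+(x)\ge0\ \text{ for all }x\ge\ell\quad\Longrightarrow\quad F_+\equiv0. \tag{9}
$$

To see this, write $F_+(\ell+n)=\int w^n\,d\rho(w)$. Here $\rho$ is a finite complex measure without atoms, carried by the closure $\Gamma$ of the curve $w=\lambda(iu)^2$. For $\mu=0$, $\Gamma$ is the segment $[-1,0]$. Otherwise it is a simple arc from $e^{2ik_F}$ through 0 to $e^{-2ik_F}$. Because $\lambda$ is never real, $\Gamma$ avoids the positive real axis. The series

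$$\sum_{n\ge0}F_+(\ell+n)\zeta^n=\int\frac{d\rho(w)}{1-\zeta w}$$

thus continues analytically along the whole axis $\zeta\ge0$.

Pringsheim's theorem states that a power series with non-negative coefficients and finite radius of convergence is singular at the positive point of its circle of convergence. Our series is therefore entire. The complement of $\Gamma$ is connected and $\Gamma$ has zero area, so $\int d\rho(w)/(v-w)$ agrees almost everywhere with a function analytic for $v\ne0$. Its distributional derivative $\partial/\partial\bar v$ is $\pi\rho$. Hence $\rho$ is supported at 0 and, having no atom, vanishes. This proves Eq. (9), and the same holds for $F_-$.

Suppose now, for a contradiction, that $\mathbf M\ne0$ in the representation of some ground state. A highest-weight vector then gives a ground state $\omega$ with $\langle M^z\rangle\ge1/2$. Fix $R_0$ so that the first bound in Eq. (5) is at most $1/8$, and put $A=Q^z_{R_0}$. Then $\omega(A)\ge3/8$.

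We transfer this magnetization to a finite chain by a twist of the Lieb–Schultz–Mattis type [19]. For a large integer $m$, let $H_L$ be Eq. (1) restricted to $|x|\le L=3m^2$. Let $E_L$ be its lowest eigenvalue and $\psi$ a corresponding eigenvector of definite particle number. Describe this chain by a second set of fermions $c'$, and apply to $\Omega\otimes\psi$ the unitary that rotates each pair $(c_{x\sigma},c'_{x\sigma})$ through the angle $\vartheta_x=\frac\pi2f(x/m^2)$.

This exchanges the two systems on $|x|\le m^2$ and changes $H+H_L$ only on bonds where $\vartheta_x$ varies. Terms linear in $c'$ have zero expectation. The rest are proportional to $1-\cos(\vartheta_{x+1}-\vartheta_x)$, so the total energy rises by at most $C/m^2$. The energy of the infinite chain cannot fall. The finite chain is therefore left in a state with energy at most $E_L+C/m^2$ and with $\langle A\rangle\ge3/8$.

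Now take the Gibbs state of $H_L-hA$ at $h=1/m$ and $\beta=m!$. The state just constructed gives, for large $m$,

$$\Xi(h)\equiv\operatorname{Tr}e^{-\beta(H_L-E_L-hA)}\ge e^{\beta(3h/8-C/m^2)}\ge1 .$$

Since $\Xi(0)\le4^{2L+1}$ and $\ln\Xi$ is convex, in this Gibbs state

$$
\langle A\rangle\ge3/8-o(1)\qquad(m\to\infty). \tag{10}
$$

We turn to the loops [12]. Order the creation operators by site, with all up spins before all down spins. Each hopping operator then has matrix elements 0 or 1. The element $\langle\eta'|e^{-\Theta(H_L-E_L)}|\eta\rangle$ is the total weight of the histories from configuration $\eta$ to configuration $\eta'$ under a positive measure $K$. A history carries a factor $t_x\,d\tau$ for each hop, and the exponential of minus the time integral of its diagonal energy. Both depend only on the charges $n_x(\tau)$.

In a periodic history, draw a line on each singly occupied site, directed forward in time for $\uparrow$ and backward for $\downarrow$. The hops $(1,0)\leftrightarrow(0,1)$ and $(2,1)\leftrightarrow(1,2)$ carry a line to the adjacent site. The hops $(1,1)\leftrightarrow(2,0)$ and $(1,1)\leftrightarrow(0,2)$ join two opposite lines. The lines thus form disjoint directed loops $\gamma$ on the space-time cylinder. Reversing a loop gives another history with the same charges and the same weight $K$.

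Each loop divides the cylinder in two, so its crossings with a line of constant time alternate in direction. Hence, for every interval $J$ and at every time,

$$
\text{each loop contributes }0\text{ or }\pm1\text{ to }\ 2S^z_J=\sum_{x\in J}(n_{x\uparrow}-n_{x\downarrow}). \tag{11}
$$

Let $\mathbb P_1$ be the probability measure on periodic histories for the Gibbs state of Eq. (10). Its density with respect to $K$ is $\Xi^{-1}\exp(h\int A\,d\tau)\le e^{\beta h\|A\|}$. For $0\le\alpha\le1$, define $\mathbb P_\alpha$ by drawing a history from $\mathbb P_1$ and multiplying the direction of each loop by an independent sign $\xi_\gamma$ of mean $\alpha$. Write $\mathbb E_\alpha$ for the average. Each $\mathbb P_\alpha$ is stationary in time and obeys the same bound on its density, since reversals preserve $K$.

Reversing loops in this way still yields a ground state as $m\to\infty$. We show this by an entropy estimate of the Donsker–Varadhan type [20]. Let $\nu$ be the law of the configuration at one time, $\mathcal S\le(2L+1)\ln4$ its entropy, and $\Phi=\sqrt\nu$, a unit vector. For an integer $\Theta\le m$, let $pK$ be the law of the history on $[0,\Theta]$.

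Join $\beta/\Theta$ such windows into a Markov process. The relative entropy of $\mathbb P_\alpha$ with respect to this process is non-negative, which gives

$$\beta h\|A\|\ge-\mathcal S+(\beta/\Theta)\,(\mathbb E_\alpha\ln p+\mathcal S).$$

The last bracket is the relative entropy $D$ of $pK$ with respect to $K_\Phi=\Phi(\eta_0)\,K\,\Phi(\eta_\Theta)$. Thus

$$
D(pK\,\|\,K_\Phi)\le\Theta\,(h\|A\|+\mathcal S/\beta)\longrightarrow0. \tag{12}
$$

The mass of $K_\Phi$ is $\kappa=\langle\Phi,e^{-\Theta(H_L-E_L)}\Phi\rangle\le1$, and $D(pK\|K_\Phi)=D(pK\|K_\Phi/\kappa)-\ln\kappa$ is a sum of two non-negative terms. Hence $\kappa\to1$. By Pinsker's inequality, $pK-K_\Phi\to0$ in total variation. On any fixed window, averages under $\mathbb P_\alpha$ are therefore asymptotically imaginary-time correlations in the vector $\Phi$.

Pass to a subsequence along which $\Phi$ converges on local observables to a state $\omega_\alpha$. Only three values of $\alpha$ will be needed, so one subsequence serves for all. The finite-chain dynamics converges in norm on local observables, and $\kappa\to1$ implies $e^{-it(H_L-E_L)}\Phi-\Phi\to0$. All real-time correlations of local operators in $\Phi$ thus converge to those of $\omega_\alpha$. They contain only non-negative energies, so $\omega_\alpha$ is a ground state. The imaginary-time correlations converge as well, because

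$$e^{-\tau E}=\frac1\pi\int\frac{\tau\,e^{-itE}}{t^2+\tau^2}\,dt\qquad(E\ge0).$$

Consider the time-averaged spin

$$
X=\frac2\Theta\int_0^\Theta Q^z_R(\tau)\,d\tau=\sum_\gamma\xi_\gamma q_\gamma, \tag{13}
$$

where $q_\gamma$ is the contribution of loop $\gamma$ in its original direction. The function $f(x/R)$ is an average of indicator functions of intervals, so Eq. (11) gives $|q_\gamma|\le1$.

From now on, "lim" means $m\to\infty$, then $\Theta\to\infty$, then $R\to\infty$. Since $e^{-\tau H}\to P$ strongly, a time-averaged observable $B$ becomes $PBP$ in the limit. Convergence of moments gives, for every continuous function $\phi$,

$$
\lim\mathbb E_\alpha\,\phi(X)=\langle\phi(2M^z)\rangle_\alpha, \tag{14}
$$

where the right side is evaluated in $\omega_\alpha$. Equations (5) and (10) give $\langle2M^z\rangle_1\ge1/2$.

We now take $\alpha=0$, for which the signs $\xi_\gamma$ are unbiased, and let $\Omega$ represent $\omega_0$. Our aim is to show that $M^z\Omega=0$. The first step is to show that every $q_\gamma$ approaches an integer.

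Recall that $Z\in\mathcal M$. Kaplansky's theorem states that the unit ball of a $*$-algebra is strongly dense in the unit ball of its weak closure [16]. For any $\epsilon>0$ there is therefore a linear combination $\hat F$ of words in the $n_x$ and $e^{-\tau H}$, with $\|\hat F\|\le1$ and $\|(\hat F-Z)\Omega\|\le\epsilon$. We may take its coefficients real. Indeed $\Phi$ is real, so complex conjugation acts as an antiunitary map that fixes $\Omega$, $n_x$, $H$ and $Z$.

The operator $\hat F$ represents a real function of the charge history. Let $\bar F$ be this function averaged over a time window of length $\Theta$ preceding that of $X$. Then

$$\lim\mathbb E_0[\bar F\cos\pi X]=\langle Z\Omega,\hat F\Omega\rangle\ge1-\epsilon,\qquad \lim\mathbb E_0\bar F^2=\langle\Omega,\hat FP\hat F\Omega\rangle\le1 .$$

The function $\bar F$ does not depend on the $\xi_\gamma$, and averaging over these signs turns $\cos\pi X$ into $\prod_\gamma\cos\pi q_\gamma$. The Cauchy–Schwarz inequality, with $\epsilon$ arbitrary, gives $\lim\mathbb E_0\prod_\gamma\cos^2\pi q_\gamma=1$. Since $|\sin\pi q|\ge|q|(1-|q|)$ for $|q|\le1$,

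$$
\lim\mathbb E_0\,d=0,\qquad d\equiv\max_\gamma|q_\gamma|(1-|q_\gamma|). \tag{15}
$$

Next take an interval $J=[x_-,x_+]$ containing the contact. Let $\Pi_J$ project on configurations with no singly occupied site in $J$. At time zero, write $Y=2S^z_J=\sum_\gamma\xi_\gamma y_\gamma$. By Eq. (11), $y_\gamma\in\{0,\pm1\}$. At most $|J|$ of the $y_\gamma$ are nonzero, and all vanish if $\Pi_J=1$. The average of $X(Y-X)$ over the signs is therefore

$$\sum_\gamma q_\gamma(y_\gamma-q_\gamma)\le|J|\,d-\Pi_J\sum_\gamma q_\gamma^2 .$$

Average over histories and take the limit. We use Eq. (15), and the fact that $M^z$ commutes with $P\Pi_JP$ and $PS^z_xP$ by Eq. (6). With $\Psi'=M^z\Omega$ and $\Psi=\Omega$ in Eq. (8), the result is

$$
F_-(x_-)+F_+(x_+)=\big\langle M^z\Omega,(M^z-S^z_J)\Omega\big\rangle\ge\|\Pi_JM^z\Omega\|^2 . \tag{16}
$$

Letting $x_-\to-\infty$ gives $F_+\ge0$, and similarly $F_-\ge0$. By Eq. (9), both vanish. Hence $\Pi_JM^z\Omega=0$: a surviving moment would never leave $J$ without a spin.

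This is impossible, because every bond conducts. Put $\Psi=(M^z)^2\Omega$. Since $M^z$ commutes with $P\Pi_JP$, we also have $\Pi_J\Psi=0$. The vector $4\Psi$ is the strong limit of the vectors obtained by acting on $\Omega$ with the path sum weighted by $X^2$. On the finite chain, this path sum and $\Phi$ have non-negative entries. Consequently $\langle\Psi,B\Psi\rangle\ge0$ whenever $B$ is a product of hopping operators and projectors on local configurations.

Let $\eta$ and $\eta'$ be configurations on an interval $\Lambda\supset J$ that differ by one hop, with projectors $\Pi_\eta$ and $\Pi_{\eta'}$. Suppose $\Pi_\eta\Psi=0$, and let $V$ be $\Pi_\eta$ followed by that hop, so that $V\Psi=0$. Stationarity gives

$$0=\langle\Psi,[V,H]\Psi\rangle=\langle\Psi,VH_\Lambda\Psi\rangle,$$

where $H_\Lambda$ contains the terms of $H$ that touch $\Lambda$. The diagonal terms commute with $\Pi_\eta$ and drop out. Every hopping term makes a non-positive contribution, and the reverse hop contributes $-t_x\|\Pi_{\eta'}\Psi\|^2$. Therefore $\Pi_{\eta'}\Psi=0$.

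All configurations on $\Lambda$ with given $N_\uparrow$ and $N_\downarrow$ are connected by hops. If $|N_\uparrow-N_\downarrow|\le|\Lambda|-|J|$, one of them has no singly occupied site in $J$. So $\Psi$ contains only configurations with $|N_\uparrow-N_\downarrow|>|\Lambda|-|J|$. Taking $\Lambda=[-2R,2R]$ gives

$$\|Q^z_R\Psi\|\ge(R-|J|/2)\|\Psi\|.$$

For large $R$ this contradicts Eq. (5) unless $\Psi=0$. We conclude that $M^z\Omega=0$, that is, $\lim\mathbb E_0X^2=0$.

To finish, we return to biased signs. From Eq. (13),

$$\mathbb E_\alpha X=\alpha\,\mathbb E_1X,\qquad \mathbb E_\alpha X^2=\alpha^2\,\mathbb E_1X^2+(1-\alpha^2)\,\mathbb E_0X^2 .$$

In the ground state $\omega_\alpha$ the operator $2M^z$ has integer spectrum, so its mean cannot exceed its mean square. Equation (14) then gives

$$
\alpha/2\le\langle2M^z\rangle_\alpha\le\langle(2M^z)^2\rangle_\alpha\le4C_0^2\,\alpha^2 . \tag{17}
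$$

This is false for $\alpha=1/(16C_0^2)$. Hence $\mathbf M=0$ in the representation of every ground state, and the theorem is proved. ∎

Three physical consequences follow. First, any local limit of Gibbs states in which the leads become infinite and the temperature and Zeeman field tend to zero is a ground state [16]. The local magnetization therefore vanishes in this limit, in whatever order it is taken and whether the field is uniform or local. Second, the spin-up and spin-down spectral functions coincide in every ground state. Within Eq. (1), the zero-field splitting extrapolated in Ref. [1] cannot be a static exchange splitting of the subband.

Third, the susceptibility $\chi_J$ of $S^z_J$ to a field on a fixed interval $J$ has no Curie term. Let $\varrho_T$ be the spectral measure of the autocorrelation of $S^z_J$ in the infinite chain at zero field. Detailed balance gives

$$
T\chi_J=\int\frac{2T}{E}\tanh\frac{E}{2T}\;d\varrho_T(E). \tag{18}
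$$

Along a subsequence $T\to0$ on which the state converges, $\varrho_T$ converges weakly to the corresponding ground-state measure. That measure has no atom at $E=0$, because Eq. (6) and $\mathbf M=0$ imply $PS^z_JP=0$. The kernel in Eq. (18) is at most 1 and tends to zero uniformly away from $E=0$. Hence $T\chi_J\to0$.

Our second result concerns nonzero temperature, where the 0.7 structure is most pronounced. It uses only the loops, so it holds on a chain of any length, with interactions in the leads as well. At zero field, condition on the charge configuration in an interval $J$, and suppose that $N$ of its sites are singly occupied. Then, at every temperature,

$$
\langle\mathbf S_J^2\rangle\le\frac{3N}4,\qquad \operatorname{Prob}\left(S_J=\frac N2\right)\le\frac{N+1}{2^N}. \tag{19}
$$

For the first bound, the loop directions are independent and unbiased, so Eq. (11) gives $\langle\mathbf S_J^2\rangle=\frac34\langle\sum_\gamma y_\gamma^2\rangle\le3N/4$. For the second, $N$ up spins must lie on $N$ different loops, since the crossings of one loop alternate. This has probability at most $2^{-N}$. By rotation invariance, all $N+1$ states of the top multiplet are equally likely.

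Both bounds are equalities for independent spins. They permit the slow fluctuations found in Ref. [7]. They exclude a ferromagnetic domain of many electrons that fills the constriction, however quickly its direction changes.

Spin-orbit coupling along the channel does not restore a polarization. It multiplies each $t_x$ by an SU(2) matrix. On a chain these matrices can be removed by rotating the spin on each site [21], which leaves $W$ unchanged. The local magnetization therefore still vanishes in every ground state. Motion across the channel is a different matter, because it lets electrons pass one another and destroys the loop structure. Ferromagnetism from ring exchange in a zigzag wire [22] lies outside Eq. (1).

In conclusion, a single-mode contact with spin-independent interactions, joined to free leads, has no spontaneous polarization and no unscreened moment at any coupling strength. At nonzero temperature its spins are no more likely to be fully aligned than independent ones. The proof gives no estimate of the temperature at which a moment is screened, and it does not calculate the conductance of the shoulder. It does show that a polarization explanation of the 0.7 structure needs an ingredient absent from this model, such as a second transverse mode, interactions in the leads, or a departure from equilibrium.

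---

[1] K. J. Thomas, J. T. Nicholls, M. Y. Simmons, M. Pepper, D. R. Mace, and D. A. Ritchie, Phys. Rev. Lett. **77**, 135 (1996).

[2] A. P. Micolich, J. Phys.: Condens. Matter **23**, 443201 (2011).

[3] C.-K. Wang and K.-F. Berggren, Phys. Rev. B **54**, R14257 (1996).

[4] K. Hirose, Y. Meir, and N. S. Wingreen, Phys. Rev. Lett. **90**, 026804 (2003); T. Rejec and Y. Meir, Nature **442**, 900 (2006).

[5] P. S. Cornaglia and C. A. Balseiro, arXiv:cond-mat/0304168.

[6] F. Bauer *et al.*, Nature **501**, 73 (2013).

[7] D. H. Schimmel, B. Bruognolo, and J. von Delft, arXiv:1703.02734.

[8] N. Aucar Boidi and M. N. Kiselev, arXiv:2607.02183.

[9] H. Bruus, V. V. Cheianov, and K. Flensberg, Physica E **10**, 97 (2001); D. J. Reilly, Phys. Rev. B **72**, 033309 (2005).

[10] K. A. Matveev, Phys. Rev. B **70**, 245319 (2004).

[11] E. Lieb and D. Mattis, Phys. Rev. **125**, 164 (1962).

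[12] M. Aizenman and E. H. Lieb, Phys. Rev. Lett. **65**, 1470 (1990).

[13] P. W. Anderson, G. Yuval, and D. R. Hamann, Phys. Rev. B **1**, 4464 (1970).

[14] K. G. Wilson, Rev. Mod. Phys. **47**, 773 (1975); N. Andrei, K. Furuya, and J. H. Lowenstein, Rev. Mod. Phys. **55**, 331 (1983); A. M. Tsvelick and P. B. Wiegmann, Adv. Phys. **32**, 453 (1983).

[15] P. P. Baruselli, R. Requist, M. Fabrizio, and E. Tosatti, Phys. Rev. Lett. **111**, 047201 (2013).

[16] O. Bratteli and D. W. Robinson, *Operator Algebras and Quantum Statistical Mechanics*, 2nd ed., Vols. 1 and 2 (Springer, 1987 and 1997).

[17] M. Aizenman and B. Nachtergaele, Commun. Math. Phys. **164**, 17 (1994).

[18] D. J. Thouless, Phys. Rev. **187**, 732 (1969); M. Aizenman and C. M. Newman, Commun. Math. Phys. **107**, 611 (1986).

[19] E. Lieb, T. Schultz, and D. Mattis, Ann. Phys. (N.Y.) **16**, 407 (1961).

[20] M. D. Donsker and S. R. S. Varadhan, Commun. Pure Appl. Math. **28**, 1 (1975).

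[21] Y. Meir, Y. Gefen, and O. Entin-Wohlman, Phys. Rev. Lett. **63**, 798 (1989).

[22] A. D. Klironomos, J. S. Meyer, and K. A. Matveev, Europhys. Lett. **74**, 679 (2006).
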